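\documentclass[reqno,12pt]{amsproc}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Var{\operatorname{Var}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\R{\mathbb{R}}

\begin{document}

\title[Majorants in a strip]{Majorants in a strip and a short proof of a central limit theorem for the zeros of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short unconditional proof of the central limit theorem of Maples and Rodgers for mesoscopic linear statistics of the zeros of the Riemann zeta function. It covers every test function and every scale allowed in their theorem.

The main device is a band-limited majorant that remains valid in a strip around the real axis. Zeros outside the strip then need only a first moment bound, which Selberg's density theorem supplies directly. No moment estimate for $S(t)$ and no $L^k$ zero density estimate is used.
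\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This note gives a short proof of the main theorem of Maples and Rodgers \cite{MaRo}. We write the non-trivial zeros of the zeta function as $1/2+i\gamma$, where $\gamma$ is complex with $|\Im\gamma|<1/2$, and we write $\gamma_0=\Re\gamma$ for the ordinate. Zeros are always counted with multiplicity. The number $N(T)$ of ordinates in $(0,T)$ obeys the following classical law \cite[Theorem 9.4]{Ti}.

\begin{theorem}[Riemann--von Mangoldt]
\label{RvM}
For $T\geq2$,
$$
N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T).
$$
\end{theorem}

The result to be proved describes the fluctuations around this law in a short random window.

\begin{theorem}[Maples--Rodgers]
\label{main}
Suppose that $n(T)\to\infty$ and $n(T)=o(\log T)$. Let $\eta:\R\to\R$ be compactly supported and of bounded variation, with $\int|x||\hat\eta(x)|^2\,dx=\infty$. Draw $t$ uniformly from $[T,2T]$, and put
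$$
\Delta:=\sum_\gamma\eta\Big(\frac{\log T}{2\pi n(T)}(\gamma_0-t)\Big),\qquad
V:=\int_{-n(T)}^{n(T)}|x||\hat\eta(x)|^2\,dx .
$$
Then, as $T\to\infty$,
\begin{gather}
\label{mean}
\E\Delta=n(T)\int_\R\eta(y)\,dy+o(1),\\
\label{variance}
\Var\Delta\sim V,\\
\label{normal}
\frac{\Delta-\E\Delta}{\sqrt{\Var\Delta}}\Rightarrow\mathcal N(0,1).
\end{gather}
\end{theorem}

The case in which $\eta$ is the indicator of an interval is due to Fujii \cite{Fu}. On the Riemann Hypothesis the theorem was proved by Rodgers \cite{Ro1} and, with slightly different conditions on $\eta$, by Bourgade and Kuan \cite{BoKu}. Maples and Rodgers made the argument of \cite{Ro1} unconditional by means of an $L^k$ zero density estimate. They deduce that estimate from Selberg's density theorem and from Fujii's moment bounds for increments of $S(t)=\frac1\pi\arg\zeta(\frac12+it)$.

Fujii's bounds rest in turn on Selberg's approximation of $S(t)$ by a sum over primes \cite{Se}. That approximation can also be integrated against a test function directly, as Fan \cite{Fa} has recently done for more regular test functions, of bounded variance. However, it already contains the passage from ordinates to primes, which is the main difficulty in Theorem \ref{main}. We make this passage ourselves. Besides Theorem \ref{RvM}, the only number theory we quote is the explicit formula, the prime number theorem, and the density theorem in its original form.

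A proof of the Riemann Hypothesis, accompanied by a very large formal verification, was announced in November 2026 \cite{Al}. We make no use of it. Assuming the Riemann Hypothesis would save us little more than the short Section \ref{zeros}, and our argument also simplifies the conditional one of \cite{Ro1}. It has no smoothed averages to introduce and remove, and one pointwise inequality replaces the truncation estimates used there.

\vspace{2mm}

\textit{Motivating remarks:} When all $\gamma$ are real, a rough test function can be trapped between band-limited ones, to which the explicit formula applies; see Goldston and Gonek \cite{GoGo} and Faifman and Rudnick \cite{FaRu}. To show that a deviation of size $\lambda$ is unlikely, one takes the bandwidth to be about $(\log T)/\lambda$. This is a form of Soundararajan's method \cite{So}. It was applied to counts of zeros, on the Riemann Hypothesis, by Rodgers \cite{Ro2}, whose argument is the closest to ours. He points out that the majorization fails when $\gamma$ may be complex.

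Our observation is that a well chosen majorant of bandwidth $(\log T)/\lambda$ works for all zeros within $\lambda/\log T$ of the critical line. By the density theorem, the proportion of zeros it misses is exponentially small in $\lambda$. Markov's inequality for the first moment therefore disposes of them, however they may cluster.

Test functions with positive real part in a strip are familiar from unconditional discriminant bounds \cite{Od}. They were combined with density theorems of Selberg's type by Kowalski and Michel \cite{KoMi} to bound analytic ranks; see also Heath-Brown and Michel \cite{HeMi} for tail bounds in that setting.

\vspace{2mm}

\textbf{Notation:} We put $\hat F(\xi)=\int F(x)e^{-2\pi ix\xi}\,dx$ and $Q(x)=1/(1+x^2)$, and we always write $z=x+iy$. Integrals without limits are over $\R$. The $k$th moment of $\mathcal N(0,1)$ is $c_k$; it equals the number of partitions of a $k$-element set into pairs. Constants implied by $\ll$ and $O$ may depend on $\eta$ and on the order of the moment under discussion, but on nothing else. Throughout, $T$ is sufficiently large.

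\section{Main tools}
\label{tools}

We take the Guinand--Weil formula in the form given in \cite[Lemma 1]{GoGo}; see also \cite[Theorem 5.12]{IwKo}. It holds unconditionally.

\begin{theorem}[The explicit formula]
\label{explicit}
Let $H$ be entire, real on $\R$, and such that $z^2H(z)$ is bounded for $|y|\leq1$. Then
$$
\sum_\gamma H(\gamma)=H(\tfrac i2)+H(-\tfrac i2)+\frac1{2\pi}\int H(u)\Omega(u)\,du
-\frac1\pi\Re\sum_{q}\frac{\Lambda(q)}{\sqrt q}\hat H\Big(\frac{\log q}{2\pi}\Big),
$$
where $q$ runs over prime powers, $\Lambda$ is the von Mangoldt function, and
$$
\Omega(u):=\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{iu}2\Big)-\log\pi=\log(|u|+2)+O(1).
$$
\end{theorem}

The prime number theorem, in the form $\sum_{p\leq X}\log p=X+O(X/\log^3X)$, gives by partial summation
\begin{equation}
\label{pnt}
\sum_{q\leq X}\frac{\Lambda(q)^2}{q}=\frac12\log^2X+O(1)\qquad(X\geq1).
\end{equation}

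The last tool is \cite[Theorem 1]{Se}, which is also \cite[Theorem 9.19(C)]{Ti}.

\begin{theorem}[Selberg's density theorem]
\label{density}
Uniformly for $\delta\geq0$ and $T\geq2$,
$$
\#\{\gamma:\ |\gamma_0|\leq T,\ |\Im\gamma|>\delta\}\ll T^{1-\delta/4}\log T.
$$
\end{theorem}

The usual statement counts only zeros above the real axis and to the right of the critical line. The symmetries of the zeros give the form above.

\section{An outline of the proof}
\label{outline}

Making $\eta$ right-continuous changes it at countably many points, and so changes $\Delta$ for only countably many $t$. We assume this has been done. Write $n=n(T)$ and
$$
h:=\frac{2\pi n}{\log T},\qquad f(u):=\eta(u/h),\qquad
\overline\Delta:=n\int\eta=\frac{\log T}{2\pi}\int f,
$$
so that $\Delta=\sum_\gamma f(\gamma_0-t)$. Since $h\to0$, the function $f$ and the measure $df$ are supported in $[-1,1]$. Moreover $\int|df|=\int|d\eta|\ll1$.

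The proof has one free parameter $\lambda$, which determines a bandwidth $L\geq1$:
$$
16\leq\lambda\leq\log T,\qquad L:=\frac{\log T}{\lambda}.
$$
All estimates are uniform in $\lambda$. Call an entire function $F$ \emph{admissible} if it is real on $\R$ and
\begin{equation}
\label{admissible}
F(z)\ll e^{2L|y|}Q(x),\qquad\int|F'|\ll1.
\end{equation}
For such $F$ define
$$
Z_F:=\sum_\gamma F(\gamma-t)-\frac{\log T}{2\pi}\int F,\qquad
\sigma_F:=\Big(\int|\xi||\hat F(\xi)|^2\,d\xi\Big)^{1/2}.
$$
The sum is over the complex numbers $\gamma$, not the ordinates. It converges absolutely, and it is real because the $\gamma$ are symmetric under conjugation.

\vspace{2mm}

\textbf{Step 1:} Admissible statistics have nearly Gaussian moments. Computations of this kind go back to Selberg, and appear for linear statistics in \cite{HuRu,Ro1}.

\begin{lemma}
\label{step1}
If $F$ is admissible, $k\geq1$ is an integer, and $\lambda\geq3k$, then
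$$
\E Z_F^k=c_k\sigma_F^k+O\big((1+\sigma_F)^{k-1}\big).
$$
\end{lemma}

\textbf{Step 2:} We approximate $f$ by one admissible function and majorize the error by another.

\begin{lemma}
\label{step2}
For each $\lambda$ there are admissible functions $F$ and $G$, with $G\geq0$ on $\R$, such that
\begin{equation}
\label{sizes}
\int F=\int f,\qquad 0\leq V-\sigma_F^2\ll\log\lambda,\qquad\int G\ll\frac1L,\qquad\sigma_G\ll1,
\end{equation}
and, for an absolute constant $C$ and all complex $z$,
\begin{equation}
\label{sandwich}
|f(x)-F(z)|\leq\Re G(z)+C\,\mathbf 1_{L|y|>1}\,e^{2L|y|}G(x).
\end{equation}
\end{lemma}

\textbf{Step 3:} We sum \eqref{sandwich} over the zeros and apply the density theorem to the last term.

\begin{lemma}
\label{step3}
There is a constant $B$, depending only on $\eta$, such that the function $F$ of Lemma \ref{step2} satisfies
$$
\Prob\big(|\Delta-\overline\Delta-Z_F|>B\lambda\big)\ll\lambda^{-4}.
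$$
\end{lemma}

\textbf{Step 4:} The choice $\lambda=V^{1/4}$ gives the Gaussian limit. The choices $\lambda\geq\sqrt V$ give a tail bound, from which the variance follows. The mean comes directly from Theorem \ref{RvM}.

\section{An upper bound for zeros outside the strip}
\label{zeros}

The density theorem is used only in the following lemma.

\begin{lemma}
\label{outside}
Suppose that $0\leq G(x)\ll Q(x)$ on $\R$ and $\int G\ll1/L$. Then
$$
R:=\sum_{L|\Im\gamma|>1}e^{2L|\Im\gamma|}G(\gamma_0-t)
\qquad\text{satisfies}\qquad
\E R\ll\lambda e^{-\lambda/4}.
$$
\end{lemma}

\begin{proof}
For every zero, $\E\, G(\gamma_0-t)\leq T^{-1}\int G\ll\lambda/(T\log T)$. By Theorem \ref{density} with $\delta=j/L$, there are $O(e^{-j\lambda/4}\,T\log T)$ zeros with $|\gamma_0|\leq4T$ and $j<L|\Im\gamma|\leq j+1$. As $\lambda\geq16$, the zeros with $|\gamma_0|\leq4T$ therefore contribute
$$
\ll\lambda\sum_{j\geq1}e^{2j-j\lambda/4}\ll\lambda e^{-\lambda/4}.
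$$
By Theorem \ref{RvM} and the bound $|\Im\gamma|<1/2$, the others contribute
\[
\ll e^{L}\sum_{|\gamma_0|>4T}\gamma_0^{-2}\ll T^{1/16}\,\frac{\log T}{T}\ll T^{-1/4}\leq e^{-\lambda/4}.\qedhere
\]
\end{proof}

\section{An upper bound from harmonic analysis}
\label{harmonic}

We first treat a single jump. Define
$$
\phi(z):=\frac{\cosh3-\cos z}{z^2+9},\qquad
K(z):=\frac{\phi(z)^2}{\int\phi^2},\qquad
\Theta(z):=\frac12+\int_0^zK(w)\,dw.
$$
The numerator of $\phi$ vanishes at $\pm3i$, so these functions are entire. On $\R$, the function $\phi$ is positive with integrable derivative, $K$ is an even probability density, and $\Theta$ is its distribution function. Up to a constant factor, $\phi$ is one of the extremal majorants of the Poisson kernel in \cite[Lemma 9]{CaChMi}, though extremality plays no role here.

\begin{lemma}
\label{jump}
For all complex $z$,
\begin{equation}
\label{growth}
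\phi(z)\ll e^{|y|}Q(x),\qquad\mathbf 1_{x\geq0}-\Theta(z)\ll e^{2|y|}Q(x).
\end{equation}
Moreover there are absolute constants $A,C>0$ such that
\begin{equation}
\label{jumpbound}
|\mathbf 1_{x\geq0}-\Theta(z)|\leq A\Big(\Re\phi(z)+C\,\mathbf 1_{|y|>1}\,e^{2|y|}\phi(x)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi$ is bounded on the unit discs around $\pm3i$. Outside them $|z^2+9|\geq\max(1,x^2)$. Since $|\cos z|\leq\cosh y$, the first bound in \eqref{growth} follows. Hence $K(z)\ll e^{2|y|}Q(x)^2$, and the second bound follows from
$$
|\mathbf 1_{x\geq0}-\Theta(z)|\leq\int_{|x|}^\infty K(u)\,du+\Big|\int_0^yK(x+iv)\,dv\Big|.
$$

Now let $|y|\leq1$. Since $\cosh3>10$ and $|\cos z|<2$, the numerator of $\phi$ has modulus at least $8$ and argument in $(-\pi/6,\pi/6)$. The denominator has modulus at most $x^2+10$. Its real part is at least $x^2+8$, and its imaginary part is at most $2|x|\leq(x^2+8)/2$ in size, so its argument also lies in $(-\pi/6,\pi/6)$. Thus
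\begin{equation}
\label{positive}
\Re\phi(z)\geq\frac{|\phi(z)|}2\geq\frac4{x^2+10}\gg Q(x)\qquad(|y|\leq1).
\end{equation}
Together with \eqref{growth}, this proves \eqref{jumpbound} for $|y|\leq1$, with a suitable $A$. For $|y|>1$, both $|\phi(z)|$ and the left side of \eqref{jumpbound} are $O(e^{2|y|}\phi(x))$, by \eqref{growth} and the case $y=0$ of \eqref{positive}. It remains to take $C$ large.
\end{proof}

\section{A proof of the main result}
\label{proof}

\textbf{Step 1.}
\begin{proof}[Proof of Lemma \ref{step1}]
Moving the line of integration to height $y$ and using \eqref{admissible} gives $\hat F(\xi)\ll e^{2L|y|+2\pi y\xi}$ for every real $y$. Therefore
\begin{equation}
\label{support}
\hat F(\xi)=0\quad\text{for }|\xi|>L/\pi.
\end{equation}
Also $\xi\hat F(\xi)\ll\int|F'|\ll1$.

Apply Theorem \ref{explicit} to $H(z)=F(z-t)$. The terms $H(\pm i/2)$ are $O(e^L/T^2)=O(1)$. For $t\in[T,2T]$ and all real $u$ we have $\Omega(t+u)=\log T+O(\log(|u|+2))$, so the integral term is $\frac{\log T}{2\pi}\int F+O(1)$. With $X:=e^{2L}=T^{2/\lambda}$, we obtain
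$$
Z_F=D+O(1),\qquad D:=\Re\sum_{q\leq X}a_qq^{-it},\qquad
a_q:=-\frac{\Lambda(q)}{\pi\sqrt q}\hat F\Big(\frac{\log q}{2\pi}\Big)\ll\frac1{\sqrt q}.
$$

Let $U_p$, for $p$ prime, be independent and uniform on the unit circle, and put
$$
Y:=\sum_{p\leq X}Y_p,\qquad Y_p:=\Re\sum_{r\geq1}a_{p^r}U_p^r.
$$
The expansion of $D^k$ is a linear combination of terms $(m/m')^{it}$ with positive integers $m,m'\leq X^k$. Its coefficients have total size at most $(\sum|a_q|)^k\ll X^{k/2}$. By unique factorization, the terms with $m=m'$ add up to $\E Y^k$. If $m\neq m'$, then $|\log(m/m')|\geq X^{-k}$ and so $\E(m/m')^{it}\ll X^k/T$. As $\lambda\geq3k$,
$$
\E D^k=\E Y^k+O(X^{3k/2}/T)=\E Y^k+O(1).
$$

The $Y_p$ are independent, centered, and $O(p^{-1/2})$. So the first cumulant of $Y$ is zero, and the $j$th is $\ll\sum_pp^{-j/2}\ll1$ for $3\leq j\leq k$. By \eqref{pnt} and partial summation, the second is
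$$
\frac1{2\pi^2}\sum_q\frac{\Lambda(q)^2}q\Big|\hat F\Big(\frac{\log q}{2\pi}\Big)\Big|^2
=2\int_0^\infty\xi|\hat F(\xi)|^2\,d\xi+O\Big(\int|\hat F|\,|(\hat F)'|\Big)=\sigma_F^2+O(1).
$$
Here we used that $F(x)$ and $xF(x)$ have $L^2$ norm $O(1)$. By Plancherel's theorem, $\hat F$ is then absolutely continuous, and it and its derivative have $L^2$ norm $O(1)$.

Now write $\E Y^k$ as a sum of products of cumulants, indexed by the partitions of a $k$-element set. There are $c_k$ partitions into pairs, and any other partition contains at most $(k-1)/2$ pairs. Hence
$$
\E D^k=c_k\sigma_F^k+O\big((1+\sigma_F)^{k-1}\big).
$$
This formula for whichever of $k-1$ and $k$ is even, with H\"older's inequality, shows that $\E|D|^{k-1}\ll(1+\sigma_F)^{k-1}$. Since $Z_F^k=D^k+O(1+|D|^{k-1})$, the lemma follows.
\end{proof}

\textbf{Step 2.}
\begin{proof}[Proof of Lemma \ref{step2}]
We have $f(x)=\int\mathbf 1_{x-u\geq0}\,df(u)$. Set
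$$
F(z):=\int\Theta\big(L(z-u)\big)\,df(u),\qquad
G(z):=A\int\phi\big(L(z-u)\big)\,|df(u)|.
$$
Integrating \eqref{jumpbound}, taken at the point $L(z-u)$, against $|df(u)|$ gives \eqref{sandwich}.

For $|u|\leq1\leq L$ we have $Q(L(x-u))\ll Q(x)$, and also $f(x)\ll Q(x)$. So \eqref{growth} gives the first condition in \eqref{admissible} for both $F$ and $G$. The second holds because $\Theta'$ and $\phi'$ are integrable and $\int|df|\ll1$. Thus $F$ and $G$ are admissible.

Clearly $G\geq0$ on $\R$ and $|\hat G|\leq\int G\ll1/L$. With \eqref{support}, which holds for every admissible function, this gives $\sigma_G\ll1$.

On $\R$, Fubini's theorem shows that $F$ is the convolution of $f$ with $LK(L\,\cdot)$. Hence $\int F=\int f$ and $\hat F(\xi)=h\hat\eta(h\xi)\hat K(\xi/L)$. Substituting $x=h\xi$, and using \eqref{support} with $hL/\pi=2n/\lambda\leq n$, we find
$$
V-\sigma_F^2=\int_{-n}^n|x||\hat\eta(x)|^2\bigg(1-\Big|\hat K\Big(\frac{\lambda x}{2\pi n}\Big)\Big|^2\bigg)\,dx.
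$$
As $K$ is a probability density with finite first moment, $0\leq1-|\hat K(\xi)|^2\ll\min(1,|\xi|)$. As $\eta$ has bounded variation, $\hat\eta(x)\ll1/|x|$. Therefore
\[
0\leq V-\sigma_F^2\ll\int_0^n\min\Big(1,\frac{\lambda x}n\Big)\frac{dx}x=1+\log\lambda.\qedhere
\]
\end{proof}

\textbf{Step 3.}
\begin{proof}[Proof of Lemma \ref{step3}]
Sum \eqref{sandwich} over the points $z=\gamma-t$. Since $\int F=\int f$, this gives
$$
|\Delta-\overline\Delta-Z_F|\leq\frac{\log T}{2\pi}\int G+Z_G+CR,
$$
with $R$ as in Lemma \ref{outside}. The first term on the right is $O(\lambda)$ by \eqref{sizes}. Lemma \ref{step1} gives $\E Z_G^4\ll1$, so $\Prob(Z_G>\lambda)\ll\lambda^{-4}$. Lemma \ref{outside} gives $\Prob(R>\lambda)\ll e^{-\lambda/4}\ll\lambda^{-4}$. Outside these two events the right side is $O(\lambda)$.
\end{proof}

\textbf{Step 4.}
\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{RvM},
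$$
\E\Delta=\int f(u)\,\frac{N(2T+u)-N(T+u)}T\,du
=\int f(u)\Big(\frac{\log T}{2\pi}+O(1)\Big)\,du=\overline\Delta+O(h),
$$
which is \eqref{mean}.

Put $W:=(\Delta-\overline\Delta)/\sqrt V$. We have $V\to\infty$ by hypothesis, and $V\ll\log n\ll\log\log T$ because $\hat\eta(x)\ll\min(1,1/|x|)$. We may therefore take $\lambda=V^{1/4}$ in Lemma \ref{step2}, and then $\sigma_F^2\sim V$. For each fixed $k$ we eventually have $\lambda\geq3k$, so $\E(Z_F/\sqrt V)^k\to c_k$ by Lemma \ref{step1}. By the method of moments, $Z_F/\sqrt V\Rightarrow\mathcal N(0,1)$. Lemma \ref{step3} shows that $W-Z_F/\sqrt V\to0$ in probability. Hence
\begin{equation}
\label{Wlimit}
W\Rightarrow\mathcal N(0,1).
\end{equation}

Next let $s\geq1$. If $s\sqrt V\leq\log T$, take $\lambda=s\sqrt V$. The corresponding $F$ has $\sigma_F^2\leq V$, so $\E Z_F^4\ll V^2$ by Lemma \ref{step1}. Lemma \ref{step3} now gives
\begin{equation}
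\label{tail}
\Prob\big(|W|>(B+1)s\big)\leq\Prob(|Z_F|>\lambda)+O(\lambda^{-4})\ll\frac{V^2}{\lambda^4}=s^{-4}.
\end{equation}
Theorem \ref{RvM} shows that $\Delta-\overline\Delta\ll\log T$ for every $t\in[T,2T]$. So, after enlarging $B$, the event on the left of \eqref{tail} is empty when $s\sqrt V>\log T$. Its probability is thus $O(s^{-4})$ for all $s\geq1$, and $\E|W|^3\ll1$.

It follows that $W^2$ is uniformly integrable, and \eqref{Wlimit} yields $\E W\to0$ and $\E W^2\to1$. Hence $\Var\Delta=V\Var W\sim V$, which is \eqref{variance}. The left side of \eqref{normal} equals $(W-\E W)/\sqrt{\Var W}$, so \eqref{normal} follows from \eqref{Wlimit}.
\end{proof}

\textit{Remark:} Once $\lambda\geq3k$, the exponent $4$ in Lemma \ref{step3} and in \eqref{tail} may be replaced by any even $k$, with the same proofs. So every moment of $W$ converges to the corresponding Gaussian moment, as is also shown in \cite{MaRo}.

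\end{document}
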